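\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\af}{\mathrm{af}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\piv}{\varpi^\vee}
\newcommand{\minrep}[1]{\lfloor #1\rfloor}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[The exact range of the Seidel product formula]{The exact range of the Seidel product formula in equivariant quantum $K$-theory of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
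\begin{abstract}
The Seidel product formula of Ikeda, Kouno, and Naito computes $\cO^v\cdot v^L\cO^w$ in the torus-equivariant quantum $K$-theory of $G/P$ when $v$ is attached to a special node. We remove the hypothesis on $v$. For every Weyl group element $v$ and every $P$, the formula holds if and only if $w$ belongs to an explicit parabolic subgroup $W_{I(v)}$. For $G/B$, these identities account for all divisibility relations between Schubert classes. The proof combines the quantum Chevalley formula with a degeneration in the Beilinson--Drinfeld Grassmannian.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $T\subset B\subset P$ are a maximal torus, a Borel subgroup, and a parabolic subgroup of a simply connected simple group $G$ over $\C$. The Weyl group $W$ acts on the equivariant quantum $K$-ring $QK_T(G/P)$ by ring automorphisms $u^L$ that fix the Novikov variables \cite{MNS}. We write $\cO^w$ for the Schubert classes of $G/B$, and $\sigma^w$ for their counterparts in quantum cohomology.

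\subsection{Seidel classes and the set $I(v)$}
Let $\alpha_i$ and $\piv_i$ $(i\in I)$ be the simple roots and the fundamental coweights, and let $\theta$ be the highest root. For $J\subset I$, put $W_J=\langle s_j\mid j\in J\rangle$ and let $w_J$ be its longest element. Set $w_\circ=w_I$ and $v_i=w_\circ w_{I\setminus\{i\}}$. A node $i$ is \emph{special} if $\pair{\theta}{\piv_i}=1$. For special $i$, Ikeda, Kouno, and Naito \cite[Theorem 1.1]{IKN} proved that
\begin{equation}\label{eq:IKN}
\cO^{v_i}\cdot v_i^L\cO^w=Q^{\piv_i-w^{-1}\piv_i}\,\cO^{v_iw}\qquad(w\in W).
\end{equation}

We replace $v_i$ by an arbitrary $v\in W$. Let $\Des(v)=\{j\in I\mid v\alpha_j<0\}$, and put
\[
\lambda_v=\sum_{j\in\Des(v)}\piv_j,\qquad d_v(w)=\lambda_v-w^{-1}\lambda_v .
\]
Thus $\lambda_{v_i}=\piv_i$. Let $I_\af=I\cup\{0\}$ and $\alpha_0=-\theta$. For a root $\beta$, let $\supp\beta$ be the set of $k\in I$ such that $\alpha_k$ occurs in $\beta$. Define
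\[
I(v)=I\setminus\bigcup_\beta\supp\beta ,
\]
where $\beta$ runs over those roots $v^{-1}\alpha_i$ $(i\in I_\af)$ that are \emph{positive and not simple}.

\subsection{Seidel product formula for $QK_T(G/B)$}

\begin{thm}\label{thm:main}
For any $v,w\in W$, the following are equivalent.
\begin{enumerate}
\item[(a)] $w\in W_{I(v)}$.
\item[(b)] $\cO^v\cdot v^L\cO^w=Q^{d_v(w)}\,\cO^{vw}$ in $QK_T(G/B)$.
\item[(c)] $\sigma^v\cdot\sigma^w=q^{d_v(w)}\sigma^{vw}$ in the non-equivariant ring $QH^*(G/B)$.
\item[(d)] $\cO^v$ divides $\cO^{vw}$ in $QK_T(G/B)[Q^{-1}]$.
\end{enumerate}
\end{thm}

In particular, every equation $\cO^v\cdot a=Q^\xi\cO^z$, with $a$ an arbitrary class, is one of the identities (b) multiplied by a Laurent monomial in $Q$.

\subsection{Parabolic case}
Let $I_P\subset I$ correspond to $P$, and let $W^P$ be the set of minimal representatives of $W/W_{I_P}$. We write $\minrep{u}\in W^P$ for the representative of $u\in W$, and $\cO_P^u$ for the Schubert class of $G/P$ indexed by $\minrep{u}$. For $\xi$ in the coroot lattice $Q^\vee$, we obtain $\minrep{\xi}$ by deleting the $\alpha_j^\vee$ with $j\in I_P$.

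\begin{thm}\label{thm:P}
Let $v\in W$ and $w\in W^P$. The identity
\begin{equation}\label{eq:P}
\cO_P^{v}\cdot v^L\cO_P^w=Q^{\minrep{d_v(w)}}\,\cO_P^{vw}
\end{equation}
holds in $QK_T(G/P)$ if and only if $w\in W_{I(v)}$.
\end{thm}

The criterion does not depend on $P$. For the elements $v_i$ it reads as follows.

\begin{cor}\label{cor:nodes}
Let $i\in I$ be any node, and $\theta_i=w_{I\setminus\{i\}}\theta$. For $w\in W^P$, we have
\[
\cO_P^{v_i}\cdot v_i^L\cO_P^w=Q^{\minrep{\piv_i-w^{-1}\piv_i}}\,\cO_P^{v_iw}
\]
if and only if $i$ is special or $w\in W_{I\setminus\supp\theta_i}$.
\end{cor}

For special $i$ this is \cite[Theorem 1.1 and Corollary 1.2]{IKN}, which we do not use. Appendix~\ref{sec:exa} lists the subgroups for the other nodes. For $w\notin W_{I(v)}$ we prove that the formula fails, but we do not give the Schubert expansion of the product.

\subsection{Method of proof}
We deduce (c) from (a) using the quantum Chevalley formula and the nonnegativity of Gromov--Witten invariants. Under the Peterson isomorphism, (c) concerns the Pontryagin product of two affine Schubert varieties. We show that it forces their direct product to degenerate flatly to a third Schubert variety, and this gives (b). For the converse statements we use valuations on equivariant quantum cohomology, one for each $T$-fixed point.

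\subsection{Related works}
The formula originates in Seidel's work \cite{Se}. In quantum cohomology it was studied by Postnikov \cite{Po}, Belkale \cite{Be}, and Chaput, Manivel, and Perrin \cite{CMP,CP}. Before \cite{IKN}, the $K$-theoretic formula was known for Grassmannians and other cominuscule varieties \cite{LLSY,BCP1,BCP2}. Fan, Guo, Li, and Xiong \cite{FGLX} have since given another proof in type $A$. These Seidel formulas all concern special nodes.

On the affine side, the factorization of translation classes is well known \cite{LS,ISY}, and Denton \cite{De} studied further factorizations of $k$-Schur functions in type $A$. Zhu \cite{Zh} used the Beilinson--Drinfeld Grassmannian for the factorization of $G$-stable Demazure modules. Passing from cohomology to $K$-theory through a reduced degeneration is an idea of Brion \cite{Br}. The recursion in Lemma~\ref{lem:val} is modelled on that of Mihalcea \cite{Mi}.

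\subsection*{Organization}
Section~\ref{sec:pre} collects the facts we need and the basic properties of $I(v)$. We prove the product formula in \S\ref{sec:proof} and its converses in \S\ref{sec:conv}. Appendix~\ref{sec:exa} contains examples.

\section{Preliminaries}\label{sec:pre}

\subsection{Root systems}
Let $R=R^+\sqcup R^-$ be the root system, $R_J$ the subsystem spanned by $\{\alpha_j\}_{j\in J}$, and $P^\vee$ the coweight lattice. Let $\varpi_j$ be the fundamental weights. Put $\chi(\alpha)=0$ for $\alpha\in R^+$ and $\chi(\alpha)=1$ for $\alpha\in R^-$. Let $\Inv(u)=\{\alpha\in R^+\mid u\alpha<0\}$, and let $|\xi|=\sum_{\alpha\in R^+}\pair{\alpha}{\xi}$ for $\xi\in Q^\vee$. We write $\xi\le\xi'$ if $\xi'-\xi$ is a nonnegative combination of simple coroots. For $v\in W$ and $\alpha\in R^+$, set
\[
m_v(\alpha)=\pair{\alpha}{\lambda_v}-\chi(v\alpha).
\]
If $v\alpha<0$, then $\supp\alpha$ meets $\Des(v)$. Hence $m_v(\alpha)\ge0$.

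\subsection{The quantum Bruhat graph}
The ring $QH^*(G/B)$ has the basis $q^\xi\sigma^u$, with degrees $|\xi|+\ell(u)$. Its structure constants are nonnegative integers. For $\beta\in R^+$ and $u\in W$, put
\begin{gather*}
r_\beta(q^\xi\sigma^u)=q^{\xi+\chi(u\beta)\beta^\vee}\sigma^{us_\beta},\\
E(u)=\{\beta\in R^+\mid \deg r_\beta\sigma^u=\ell(u)+1\}.
\end{gather*}
The quantum Chevalley formula \cite{FW} is
\begin{equation}\label{eq:Chev}
\sigma^{s_j}\cdot\sigma^u=\sum_{\beta\in E(u)}\pair{\varpi_j}{\beta^\vee}\,r_\beta\sigma^u .
\end{equation}
The quantum Bruhat graph has an edge $u\to us_\beta$ of weight $\chi(u\beta)\beta^\vee$ for each $\beta\in E(u)$. Every simple root belongs to $E(u)$. Part (1) of the next lemma is well known; see \cite{LNSSS}.

\begin{lem}\label{lem:edge}
Let $u\in W$ and $\beta\in R^+$.
\begin{enumerate}
\item If $u\beta=\alpha_i$ for some $i\in I_\af$, then $\beta\in E(u)$.
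\item If $\beta=\beta'+\beta''$ with $\beta',\beta''\in R^+$ and $\chi(u\beta)\ge\chi(u\beta')+\chi(u\beta'')$, then $\beta\notin E(u)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) This is clear for $i\neq0$. Let $i=0$. For each root $\gamma\ne\pm\theta$ we have $\chi(s_\theta\gamma)-\chi(\gamma)=\pair{\gamma}{\theta^\vee}$. For $\gamma=-\theta$ the left side exceeds the right side by $1$. Summing over $\gamma\in uR^+$ gives $\ell(us_\beta)-\ell(u)=1-|\beta^\vee|$.

(2) The map $\alpha\mapsto\alpha^*=-s_\beta\alpha$ is an involution of $\Inv(s_\beta)$, and $s_\beta$ permutes the other positive roots. Therefore
\[
\deg r_\beta\sigma^u-\ell(u)=\sum_{\alpha\in\Inv(s_\beta)}\bigl(1-\chi(u\alpha)-\chi(u\alpha^*)+\pair{\alpha}{\beta^\vee}\chi(u\beta)\bigr).
\]
Since $\alpha+\alpha^*=\pair{\alpha}{\beta^\vee}\beta$, each summand is nonnegative. The summand of $\beta$ is $1$. We may assume $c=\pair{\beta'}{\beta^\vee}\ge1$. Then $\beta'\in\Inv(s_\beta)$ and $\beta'^*=(c-1)\beta+\beta''$, so $\chi(u\beta'^*)\le(c-1)\chi(u\beta)+\chi(u\beta'')$. Thus the summand of $\beta'$ is positive as well.
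\end{proof}

\begin{lem}\label{lem:path}
For $v,u\in W$ there is a path from $v$ to $vu$ with $\ell(u)$ edges and weight at most $d_v(u)$. Moreover,
\begin{equation}\label{eq:deg}
|d_v(u)|+\ell(vu)=\ell(v)+\ell(u)+2\sum_{\delta\in\Inv(u^{-1})}m_v(\delta).
\end{equation}
\end{lem}
\begin{proof}
Let $u=s_{j_1}\cdots s_{j_r}$ be reduced, and $\delta_p=s_{j_1}\cdots s_{j_{p-1}}\alpha_{j_p}$. The path $v\to vs_{j_1}\to\dots\to vu$ has weight $\xi=\sum_p\chi(v\delta_p)\alpha_{j_p}^\vee$, and $|\xi|+\ell(vu)=\ell(v)+r$. On the other hand, $d_v(u)=\sum_p\pair{\delta_p}{\lambda_v}\alpha_{j_p}^\vee$. So $d_v(u)-\xi=\sum_pm_v(\delta_p)\alpha_{j_p}^\vee$.
\end{proof}

\subsection{Equivariant quantum cohomology of $G/P$}\label{ssec:QH}
Let $X^u=\overline{B^-uP/P}$, with class $\sigma^u_P$. Put $\omega=\sum_{j\notin I_P}\varpi_j$ and $h=\omega-\sum_{j\notin I_P}\sigma_P^{s_j}$. By \cite{Mi}, for $u\in W^P$ we have in $QH_T^*(G/P)$
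\begin{equation}\label{eq:ChevP}
(u\omega-h)\cdot\sigma_P^u=\sum_{\xi,\ u'\in W^P}c_{u,u'}^\xi\,q^\xi\sigma_P^{u'},
\end{equation}
where the right side is the expansion of the non-equivariant product $\sum_{j\notin I_P}\sigma_P^{s_j}\cdot\sigma_P^u$. Let $\Gamma_P$ be the graph on $W^P$ with an edge $u\to u'$ of weight $\xi$ whenever $c^\xi_{u,u'}>0$. Thus $\Gamma_B$ is the quantum Bruhat graph.

\begin{lem}\label{lem:proj}
If $\Gamma_B$ has a path of weight $\xi$ from $v$ to $u$, then $\Gamma_P$ has a path of weight at most $\minrep{\xi}$ from $\minrep{v}$ to $\minrep{u}$.
\end{lem}
\begin{proof}
Let $N_e\subset G/P$ be the set of points joined to $X^v$ by a genus zero stable map of degree $e$. It is closed and $B^-$-stable. Suppose that $yP\in N_e$ and that $y\to ys_\beta$ is an edge of weight $\xi'$. Then $ys_\beta P\in N_{e+\minrep{\xi'}}$. Indeed, if $\xi'=0$ then $ys_\beta P\in X^y$, and otherwise we attach the $T$-stable curve through the two points. Hence $uP\in N_{\minrep{\xi}}$.

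By \cite[Theorem 9.1]{FW}, some $q^e$ with $e\le\minrep{\xi}$ then occurs in the non-equivariant product of $\sigma_P^v$ and the Poincar\'e dual of $\sigma_P^u$. Equivalently, $q^e\sigma_P^u$ occurs in $\sigma_P^v\cdot\sigma_P^z$ for some $z$. Since $\sigma_P^z$ occurs in a power of $\sum_{j\notin I_P}\sigma_P^{s_j}$, nonnegativity of the structure constants gives a path of weight $e$.
\end{proof}

In particular, any $w,u\in W^P$ are joined by a path from $w$ to $u$ in $\Gamma_P$. We denote the least number of edges of such a path by $D(w,u)$.

Filter $QK_T(G/P)[Q^{-1}]$ by giving $fQ^\xi\cO^u_P$ $(u\in W^P)$ the order $\mathrm{ord}(f)+\deg q^\xi+\ell(u)$, where $\mathrm{ord}(f)$ is the order of vanishing of $f\in R(T)$ at $1\in T$. It is a standard consequence of the Riemann--Roch theorem that the associated graded ring is $QH_T^*(G/P)[q^{-1}]$, compatibly with the left actions of $W$ (cf.\ \cite{BM}). We refer to this as taking \emph{leading terms}.

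\subsection{$K$-theoretic Peterson isomorphism}
Let $\Gr$ be the affine Grassmannian of the adjoint group $G^\ad$, with $T$-fixed points $t^\mu$ $(\mu\in P^\vee)$. Let $\mathcal I=\{g\in G^\ad[[t]]\mid g(0)\in B^-\}$. Let $\hat W_\af^0$ be the set of minimal representatives of $(W\ltimes P^\vee)/W$. It contains $ut_{-\lambda_u}$, and it contains $ut_\gamma$ for every regular antidominant $\gamma$.

For $x=ut_\gamma\in\hat W_\af^0$, the Schubert variety $\Gr_x=\overline{\mathcal I\,t^{u\gamma}}$ is normal of dimension $\ell(x)$ \cite[Theorem 8.2.2]{Ku}. The classes $\ell_x=[\cO_{\Gr_x}]$ form an $R(T)$-basis of $K_*^T(\Gr)$. The Pontryagin product is determined by $[t^\mu]\cdot[t^\nu]=[t^{\mu+\nu}]$, and $W$ acts by translation.

\begin{thm}[{\cite{Ka1}; see also \cite{CL}, \cite[\S2.4]{IKN}}]\label{thm:Kato}
Adjoin the monomials $Q^\gamma$ $(\gamma\in P^\vee)$ to $QK_T(G/B)$. Then $\Phi(\ell_{ut_\gamma})=Q^\gamma\cO^u$ defines an injective $W$-equivariant homomorphism of $R(T)$-algebras from $K_*^T(\Gr)$ to this ring.
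\end{thm}

Kato's theorem concerns the neutral component of $\Gr$. It extends to $\Gr$ because, for antidominant $\gamma$, the class $\ell_{t_\gamma}$ is $W$-invariant and $\ell_x\ell_{t_\gamma}=\ell_{xt_\gamma}$ \cite{ISY}. The $W$-equivariance is \cite[Proposition 2.6]{IKN}. The same statement holds for $H_*^T(\Gr)$ and $QH^*_T(G/B)$ \cite{LS,CP}.

By \cite{Ka2} there is an $R(T)$-algebra homomorphism
\begin{equation}\label{eq:push}
\pi_*\colon QK_T(G/B)\to QK_T(G/P),\qquad Q^\xi\cO^u\mapsto Q^{\minrep{\xi}}\cO_P^u .
\end{equation}
It commutes with $W$ \cite[Proposition 3.6]{IKN}. On $QK_T(G/P)[Q^{-1}]$ define $\hat s_i=s_i^L$ for $i\in I$, and $\hat s_0(a)=\pi_*\Phi([t^{\theta^\vee}])\cdot s_\theta^La$. Then
\begin{equation}\label{eq:Leib}
\hat s_i(a\cdot b)=\hat s_i(a)\cdot s_{\alpha_i}^Lb\qquad(i\in I_\af).
\end{equation}
Apply $\pi_*\Phi$ to the formula for the action of $s_i$ on $\ell_{ut_\gamma}$ in \cite[\S A.3]{IKN}, with $\gamma$ very antidominant. For $u\in W$, $i\in I_\af$, and $\beta=u^{-1}\alpha_i$, this gives
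\begin{equation}\label{eq:si}
\hat s_i\cO_P^u=\begin{cases}
\cO_P^u&\text{if }\beta>0,\\
e^{\alpha_i}\cO_P^u+(1-e^{\alpha_i})\,Q^{\chi(\alpha_i)\minrep{\beta^\vee}}\cO_P^{us_\beta}&\text{if }\beta<0.
\end{cases}
\end{equation}

\subsection{Some properties of $I(v)$}

\begin{lem}\label{lem:Iv}
Let $v\in W$.
\begin{enumerate}
\item If $k\in I(v)$, then $v\alpha_k=\alpha_i$ for some $i\in I_\af$.
\item For $\alpha\in R_{I(v)}$ we have $\chi(v\alpha)-\chi(\alpha)=\pair{\alpha}{\lambda_v}$. In particular, $m_v$ vanishes on $R_{I(v)}^+$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The roots $v^{-1}\alpha_i$ $(i\in I_\af)$ span the root lattice and satisfy a linear relation with positive coefficients. So one of them has a positive coefficient of $\alpha_k$. By the definition of $I(v)$, it equals $\alpha_k$.

(2) Both sides are odd in $\alpha$, so let $\alpha>0$. If no $k\in I(v)$ has $v\alpha_k=-\theta$, both sides vanish by (1). Otherwise this $k$ is the only descent of $v$ in $I(v)$, and $m=\pair{\alpha}{\lambda_v}$ is the coefficient of $\alpha_k$ in $\alpha$. If $m=0$, then $v\alpha>0$. Suppose $m>0$. Some simple root $\alpha_l$ $(l\in I)$ is not among the $v\alpha_j$ $(j\in I(v))$. Its coefficient in $v\alpha$ is $-m$ times its coefficient in $\theta$. Hence $m=1$ and $v\alpha<0$.
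\end{proof}

\begin{prop}\label{prop:unique}
If $k\in I(v)$, then $\alpha_k$ is the only root $\beta\in E(v)$ with $k\in\supp\beta$.
\end{prop}
\begin{proof}
Let $\mathfrak g=\mathfrak b^-\oplus\mathfrak n^+$ be the Lie algebra of $G$. Let $\mathfrak n$ be the conjugate of $\mathfrak n^+\oplus t\mathfrak g[t]$ by $v^{-1}$. It contains $t^m\mathfrak g_\alpha$ exactly when $m\ge\chi(v\alpha)$, and it is generated by the lines $t^{\chi(\alpha_i)}\mathfrak g_{v^{-1}\alpha_i}$ $(i\in I_\af)$. Grade $\mathfrak n=\bigoplus_r\mathfrak n_r$ by the coefficient of $\alpha_k$. Since $k\in I(v)$, all generators have degree at most $0$, except for one generator $e\in\mathfrak g_{\alpha_k}[t]$.

Let $V=U(\mathfrak n_0)\cdot e\subset\mathfrak n_1$, for the adjoint action, and let $\mathfrak a$ be the Lie algebra generated by $V$. The space $\mathfrak n_{\le0}+\mathfrak a$ is stable under $\ad V$, hence under $\ad\,\mathfrak a$. So it is a subalgebra. It contains the generators of $\mathfrak n$, and therefore $\mathfrak n_{\ge1}=\mathfrak a$.

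Put $\mathfrak m=\mathfrak n\cap\mathfrak n^+[t]$. Then $\mathfrak n_0=(\mathfrak n_0\cap\mathfrak m)\oplus(\mathfrak n_0\cap\mathfrak b^-[t])$, and the second summand preserves $\mathfrak g_{\alpha_k}[t]$. The Poincar\'e--Birkhoff--Witt theorem gives $V\subset\mathfrak g_{\alpha_k}[t]+[\mathfrak m,\mathfrak m]$. As $V\subset\mathfrak m$, we obtain
\[
\mathfrak n_{\ge1}\subset\mathfrak g_{\alpha_k}[t]+[\mathfrak m,\mathfrak m].
\]
Now let $\beta\in R^+\setminus\{\alpha_k\}$ with $k\in\supp\beta$. Then $t^{\chi(v\beta)}\mathfrak g_\beta\subset[\mathfrak m,\mathfrak m]$. So $\beta=\beta'+\beta''$ with $\beta',\beta''\in R^+$ and $\chi(v\beta)\ge\chi(v\beta')+\chi(v\beta'')$. By Lemma~\ref{lem:edge}(2), $\beta\notin E(v)$.
\end{proof}

\section{Proof of the product formula}\label{sec:proof}

\subsection{The formula in quantum cohomology}

\begin{prop}\label{prop:ac}
In Theorem~\ref{thm:main}, \textup{(a)} implies \textup{(c)}.
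\end{prop}
\begin{proof}
Put $J=I(v)$. For $u\in W_J$, define $\tau(q^\xi\sigma^u)=q^{\xi+d_v(u)}\sigma^{vu}$. This map is injective. By \eqref{eq:deg} and Lemma~\ref{lem:Iv}(2), it raises degrees by $\ell(v)$. For $\beta\in R_J^+$, the same lemma gives
\[
d_v(us_\beta)-d_v(u)=\pair{u\beta}{\lambda_v}\beta^\vee=\bigl(\chi(vu\beta)-\chi(u\beta)\bigr)\beta^\vee .
\]
Hence $r_\beta\tau=\tau r_\beta$ for $\beta\in R_J^+$.

We prove $\sigma^v\sigma^w=\tau(\sigma^w)$ for $w\in W_J$ by induction on $n=\ell(w)$. The case $n=0$ is trivial, and the case $n=1$ follows from \eqref{eq:Chev} and Proposition~\ref{prop:unique}. Let $n\ge2$. For $y\in W_J$ of length $n-1$, multiply $\sigma^v\sigma^y=\tau(\sigma^y)$ by each $\sigma^{s_j}$. By \eqref{eq:Chev}, the results combine to an identity in $Q^\vee\otimes QH^*(G/B)$:
\begin{equation}\label{eq:Ey}
\sum_{\gamma\in E(y)}\gamma^\vee\otimes(\sigma^v\cdot r_\gamma\sigma^y)=\sum_{\beta\in E(vy)}\beta^\vee\otimes r_\beta\tau(\sigma^y).
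\end{equation}
There is no cancellation on the left, since the structure constants are nonnegative.

\smallskip
{\bf Step 1.} \emph{For every $w\in W_J$ of length $n$, the coefficient of $\tau(\sigma^w)$ in $\sigma^v\sigma^w$ is $1$.}
Take $y=ws_j<w$. The coefficient of $\tau(\sigma^w)=r_{\alpha_j}\tau(\sigma^y)$ on the right of \eqref{eq:Ey} is the simple coroot $\alpha_j^\vee$. On the left, therefore, only $\gamma=\alpha_j$ contributes, with multiplicity $1$.

\smallskip
{\bf Step 2.} \emph{No other term occurs.}
Let $b$ be a basis element occurring in $\sigma^v\sigma^w$. As $n\ge2$, the element $w$ covers two distinct elements $y,y'$ in the Bruhat order. By \eqref{eq:Ey},
\[
b=r_\beta\tau(\sigma^y)=r_{\beta'}\tau(\sigma^{y'})
\]
for some $\beta\in E(vy)$ and $\beta'\in E(vy')$. Then $s_\beta s_{\beta'}=y^{-1}y'\in W_J\setminus\{e\}$. So $\beta\ne\beta'$, and the image of $1-s_\beta s_{\beta'}$ is the plane spanned by $\beta$ and $\beta'$. This image lies in the span of $R_J$, whence $\beta,\beta'\in R_J^+$.

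It follows that $b=\tau(r_\beta\sigma^y)$ and $r_\beta\sigma^y=r_{\beta'}\sigma^{y'}$. The exponent of $q$ in the last element lies in $\{0,\beta^\vee\}\cap\{0,\beta'^\vee\}=\{0\}$. Thus $b=\tau(\sigma^u)$ with $u=ys_\beta\in W_J$. Comparing degrees gives $\ell(u)=n$, so $\beta\in E(y)$.

The coefficient of $b$ on the right of \eqref{eq:Ey} is $\beta^\vee$. By Step 1 applied to $u$, the term $\gamma=\beta$ on the left already contributes $\beta^\vee$. So no other term on the left contains $b$, and $u=w$.
\end{proof}

\subsection{Lifting to equivariant quantum $K$-theory}
We use Hironaka's lemma \cite[III, Lemma 9.12]{Ha} in the following form. Let $\mathcal Z\to\mathbb A^1$ be a dominant morphism from an integral variety. If a fiber is irreducible and generically reduced, and its reduction is normal, then that fiber is reduced.

\begin{prop}\label{prop:cb}
In Theorem~\ref{thm:main}, \textup{(c)} implies \textup{(b)}.
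\end{prop}
\begin{proof}
Comparing degrees in (c) with \eqref{eq:deg}, we find
\begin{equation}\label{eq:m0}
m_v(\delta)=0\qquad\text{for all }\delta\in\Inv(w^{-1}).
\end{equation}
Choose $\gamma\in Q^\vee$ such that $\gamma$ and $\gamma-w^{-1}\lambda_v$ are regular antidominant. The elements
\[
x=vt_{-\lambda_v},\qquad y=wt_\gamma,\qquad xy=vw\,t_{\gamma-w^{-1}\lambda_v}
\]
lie in $\hat W^0_\af$. By the homology version of Theorem~\ref{thm:Kato}, (c) gives
\begin{equation}\label{eq:hom}
[\Gr_x]\cdot[\Gr_y]=[\Gr_{xy}]\qquad\text{in }H_*(\Gr).
\end{equation}
By Theorem~\ref{thm:Kato} itself, it suffices to prove $\ell_x\cdot v(\ell_y)=\ell_{xy}$.

\smallskip
{\bf Step 1.} \emph{The degeneration.}
Consider the Beilinson--Drinfeld Grassmannian over $\mathbb A^1$, whose fiber over $a$ parametrizes $G^\ad$-bundles on the $t$-line trivialized away from $\{a,0\}$; see \cite{Zh}. It is ind-projective, and $T$ acts on its fibers. The fiber over $0$ is $\Gr$. Over $\C^\times$, the coordinates $t-a$ and $t$ identify it with $\Gr\times\Gr\times\C^\times$.

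Let $\mathcal Z$ be the closure of $\Gr_x\times v\Gr_y\times\C^\times$, and let $Z\subset\Gr$ be its scheme-theoretic fiber over $0$. Then $Z$ has pure dimension $\ell(x)+\ell(y)$. Specialization to $a=0$ is $R(T)$-linear on equivariant $K$-groups \cite[\S5.3]{CG}. It sends the fixed point $(t^\mu,t^\nu)$ to $t^{\mu+\nu}$. By the localization theorem,
\begin{equation}\label{eq:Z}
[\cO_Z]=\ell_x\cdot v(\ell_y).
\end{equation}
The same argument applies in equivariant homology. Since $W$ acts trivially on $H_*(\Gr)$, we get $[Z]=[\Gr_{xy}]$ in $H_*(\Gr)$ from \eqref{eq:hom}.

\smallskip
{\bf Step 2.} \emph{We have $\Gr_{xy}\subset Z$.}
Put $\mu=-v\lambda_v$ and $\nu=vw\gamma$. The varieties $\Gr_x$, $v\Gr_y$, $\Gr_{xy}$ are the closures of $\mathcal It^\mu$, $v\mathcal Iv^{-1}t^\nu$, $\mathcal It^{\mu+\nu}$, respectively. The roots $\alpha$ with $\pair{\alpha}{\mu+\nu}>0$ form the set $vwR^-$. Split it into $\Theta_\pm=vwR^-\cap vR^\pm$.

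Let $u_\alpha$ denote the root subgroup homomorphisms. Every point of $\mathcal It^{\mu+\nu}$ is the value at $a=0$ of a section of the form
\begin{multline*}
g_a=\prod_{\alpha\in\Theta_-}u_\alpha\bigl((t-a)^{1-\chi(\alpha)}p_\alpha\bigr)\\
\times\prod_{\alpha\in\Theta_+}u_\alpha\bigl(t\,(t-a)^{-\chi(\alpha)}p_\alpha\bigr)\cdot(t-a)^\mu\,t^\nu,
\qquad p_\alpha\in\C[t].
\end{multline*}
We claim that $g_a\in\Gr_x\times v\Gr_y$ for $a\ne0$.

At $t=0$, every factor to the left of $t^\nu$ belongs to $v\mathcal Iv^{-1}$. So the second component of $g_a$ lies in $v\Gr_y$.

At $t=a$, the factor $t^\nu$ is regular and can be dropped. For $\alpha\in\Theta_+$ we have $v^{-1}\alpha\in\Inv(w^{-1})$, so \eqref{eq:m0} gives $\pair{\alpha}{\mu}=-\chi(\alpha)$. Hence the factors indexed by $\Theta_+$ fix the point $(t-a)^\mu$. Those indexed by $\Theta_-$ lie in $\mathcal I$, taken in the coordinate $t-a$. So the first component of $g_a$ lies in $\Gr_x$. This proves the claim, and $g_0\in Z$ follows.

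\smallskip
{\bf Step 3.} \emph{We have $Z=\Gr_{xy}$ as schemes.}
By \eqref{eq:hom}, $\Gr_{xy}$ and $Z$ have the same dimension. By Steps 1 and 2, the cycle $[Z]-[\Gr_{xy}]$ is effective and homologous to zero, so it is zero. Thus $Z$ is generically reduced and its reduction is the normal variety $\Gr_{xy}$. Hironaka's lemma gives $Z=\Gr_{xy}$, and \eqref{eq:Z} finishes the proof.
\end{proof}

\section{Proof of the converse statements}\label{sec:conv}

\subsection{Valuations at the fixed points}
Let $\F$ be the fraction field of $H_T^*(\mathrm{pt})$. Extend the scalars of $QH^*_T(G/P)$ to $\F[[q]]$. Modulo the $q_j$, the resulting finite free algebra is a product of copies of $\F$ indexed by the $T$-fixed points. Lifting idempotents shows that it is a product of copies of $\F[[q]]$. Let $\epsilon_u$ be the projection onto the factor of $uP$. It is the unique $\F[[q]]$-algebra homomorphism to $\F[[q]]$ that lifts the restriction to $uP$.

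Let $\nu_u(a)$ be the least degree of a monomial $q^\xi$ occurring in $\epsilon_u(a)$. This definition extends to $QH_T^*(G/P)[q^{-1}]$. We have
\begin{equation}\label{eq:nu}
\nu_u(ab)=\nu_u(a)+\nu_u(b),\qquad\nu_{vu}(v^La)=\nu_u(a),
\end{equation}
the second equality by the uniqueness of $\epsilon_u$.

\begin{lem}\label{lem:val}
For $w,u\in W^P$, the number $\nu_u(\sigma_P^w)$ is the minimum of $\deg q^\xi$ over the weights $\xi$ of paths from $w$ to $u$ in $\Gamma_P$. That is,
\[
\nu_u(\sigma_P^w)=D(w,u)+\ell(w)-\ell(u).
\]
In particular, neither $\sigma^w_P$ nor $\cO_P^w$ is a zero divisor.
\end{lem}
\begin{proof}
A path from $w$ to $u'$ with $r$ edges and weight $\xi$ has $\deg q^\xi=r+\ell(w)-\ell(u')$. The constant term of $\epsilon_u(\sigma_P^u)$ is $\sigma_P^u|_u\ne0$, and that of $\epsilon_u(h)$ is $u\omega$. So $y\omega-\epsilon_u(h)$ is invertible for $y\in W^P\setminus\{u\}$. Iterating \eqref{eq:ChevP}, we obtain the $q$-adically convergent expansion
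\[
\epsilon_u(\sigma_P^w)=\epsilon_u(\sigma_P^u)\sum\ \prod_{p=1}^{r}\frac{c^{\xi_p}_{y_{p-1},y_p}\,q^{\xi_p}}{y_{p-1}\omega-\epsilon_u(h)} .
\]
The sum is over the paths $w=y_0\to\dots\to y_r=u$ that meet $u$ only at the end, and the $\xi_p$ are the weights of their edges.

The terms of least degree come from the shortest paths, with $\epsilon_u(h)$ replaced by $u\omega$. All the linear forms $y\omega-u\omega$ $(y\ne u)$ are negative on the image under $u$ of the open dominant chamber. So these terms cannot cancel, and the formula follows.

Since no $\epsilon_u(\sigma^w_P)$ vanishes, $\sigma_P^w$ is not a zero divisor. Taking leading terms gives the same for $\cO_P^w$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
In this subsection $P=B$. Propositions \ref{prop:ac} and \ref{prop:cb} give (a)$\Rightarrow$(c)$\Rightarrow$(b), and (b)$\Rightarrow$(d) is clear. The next two lemmas prove (d)$\Rightarrow$(a). They involve the condition
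\begin{equation}\label{eq:star}
D(v,vu)\ge\ell(w)\ \text{ for all }u\ge w,\text{ with equality only for }u=w.
\end{equation}

\begin{lem}
Condition \textup{(d)} implies \eqref{eq:star}.
\end{lem}
\begin{proof}
Taking leading terms, we find a homogeneous element $b$ of $QH_T^*(G/B)[q^{-1}]$ with $\sigma^v\cdot v^Lb=\sigma^{vw}$. For homogeneous $a$, put $e_u(a)=\nu_u(a)+\ell(u)-\deg a$. Apply $\nu_{vu}$ to the equation. By \eqref{eq:nu} and Lemma~\ref{lem:val},
\begin{equation}\label{eq:eu}
e_u(b)=D(vw,vu)+\bigl(\ell(u)-D(v,vu)\bigr).
\end{equation}
By Lemma~\ref{lem:path}, this is nonnegative for all $u$, and positive for $u\ne w$.

Write $b=\sum c_{\xi,y}\,q^\xi\sigma^y$ with homogeneous polynomials $c_{\xi,y}$. For a nonzero term, Lemma~\ref{lem:val} gives $e_u(c_{\xi,y}\,q^\xi\sigma^y)=D(y,u)-\deg c_{\xi,y}$. Let $r\ge0$ be the largest degree of a nonzero coefficient, and suppose that some $c_{\xi,u}$ has degree $r$. Every term has $e_u\ge-r$. The terms with $e_u=-r$ add up to $\sigma^u$ times a nonzero Laurent polynomial in $q$, homogeneous in $q$. Hence $e_u(b)=-r$.

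So $r=0$ and $u=w$. In other words, $b$ is $\sigma^w$ times a homogeneous Laurent polynomial in $q$ with constant coefficients. Therefore $e_u(b)=D(w,u)$ for all $u$. For $u\ge w$ we have $D(w,u)=\ell(u)-\ell(w)$, and \eqref{eq:eu} becomes $D(v,vu)=\ell(w)+D(vw,vu)$.
\end{proof}

\begin{lem}
Condition \eqref{eq:star} implies $w\in W_{I(v)}$.
\end{lem}
\begin{proof}
We use induction on $\ell(w)$. Let $w=s_kw'$ with $w'<w$.

First we show that $k\in I(v)$. Let $\beta=v^{-1}\alpha_i$ $(i\in I_\af)$ be positive with $k\in\supp\beta$. Then $s_\beta\ge s_k$, so the Demazure product $u$ of $s_\beta$ and $w'$ satisfies $u\ge w$. We can write $u=s_\beta s_{j_1}\cdots s_{j_r}$ with $r\le\ell(w')$ and $\ell(u)=\ell(s_\beta)+r$. By Lemma~\ref{lem:edge}(1), $D(v,vu)\le1+r\le\ell(w)$. Now \eqref{eq:star} forces $u=w$ and $r=\ell(w')$. Thus $\ell(s_\beta)=1$, so $\beta$ is simple, as required.

Next we show that $w'$ satisfies \eqref{eq:star}. Let $u\ge w'$. If $s_ku<u$, then $u\ge w$, and $D(v,vu)\ge\ell(w)>\ell(w')$. Suppose $s_ku>u$, so that $s_ku\ge w$. By Lemmas \ref{lem:Iv}(1) and \ref{lem:edge}(1), there is an edge $vu\to vs_ku$. Hence
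\[
D(v,vu)\ge D(v,vs_ku)-1\ge\ell(w'),
\]
with equality only if $s_ku=w$. By induction, $w'\in W_{I(v)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:P}}
If $w\in W_{I(v)}$, then \eqref{eq:P} follows from Theorem~\ref{thm:main}(b) by applying \eqref{eq:push}.

Conversely, assume \eqref{eq:P}. We use induction on $\ell(w)$. Let $s_kw<w$, and note that $s_kw\in W^P$. Let $\beta=v^{-1}\alpha_i$ $(i\in I_\af)$ be positive with $k\in\supp\beta$. Apply $\hat s_i$ to \eqref{eq:P}. By \eqref{eq:Leib} and \eqref{eq:si},
\begin{equation}\label{eq:applied}
\cO_P^v\cdot v^Ls_\beta^L\cO_P^w=Q^{\minrep{d_v(w)}}\,\hat s_i\cO_P^{vw}.
\end{equation}

\smallskip
{\bf Step 1.} \emph{The root $\beta'=-w^{-1}\beta$ is positive.}
Otherwise $\hat s_i$ fixes $\cO^{vw}_P$, by \eqref{eq:si}. Since $\cO_P^v$ is not a zero divisor, \eqref{eq:applied} gives $s_\beta^L\cO_P^w=\cO_P^w$. Then $s_\beta X^w$ and $X^w$ have the same $T$-fixed points. The closure of the $T$-orbit of any point contains the fixed point of its $B^-$-orbit, so $s_\beta X^w=X^w$ (cf.\ \cite{BCP2}). The stabilizer of $X^w$ is a parabolic subgroup containing $B^-$. As it contains $s_\beta$, it contains $s_k$. This contradicts $s_kw<w$.

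\smallskip
{\bf Step 2.} \emph{We have $m_v(\beta)=0$.}
Taking leading terms in \eqref{eq:P} gives $\sigma_P^v\cdot v^L\sigma_P^w=q^{\minrep{d_v(w)}}\sigma_P^{vw}$. Applying $\nu_{vw}$, we obtain
\begin{equation}\label{eq:nuvw}
\nu_{vw}(\sigma_P^v)=\deg q^{\minrep{d_v(w)}}.
\end{equation}
By Lemma~\ref{lem:path}, $\Gamma_B$ has a path from $v$ to $vs_\beta w$ of weight at most
\begin{equation}\label{eq:dsw}
d_v(s_\beta w)=d_v(w)-\pair{\beta}{\lambda_v}\beta'^\vee .
\end{equation}
Since $vs_\beta w\beta'=\alpha_i$, Lemma~\ref{lem:edge}(1) gives an edge $vs_\beta w\to vw$ of weight $\chi(v\beta)\beta'^\vee$. Together they form a path from $v$ to $vw$ of weight at most $d_v(w)-m_v(\beta)\beta'^\vee$. Also $\minrep{\beta'^\vee}\ne0$, because $w\in W^P$ and $w\beta'<0$. If $m_v(\beta)>0$, then Lemmas \ref{lem:proj} and \ref{lem:val} contradict \eqref{eq:nuvw}.

\smallskip
{\bf Step 3.} \emph{We have $k\in I(v)$.}
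If $\beta$ is not simple, write $\beta=\beta_1+\beta_2$ with $\beta_1,\beta_2\in R^+$. By Step 2,
\[
\chi(v\beta)=\pair{\beta_1}{\lambda_v}+\pair{\beta_2}{\lambda_v}\ge\chi(v\beta_1)+\chi(v\beta_2).
\]
Then $\beta\notin E(v)$ by Lemma~\ref{lem:edge}(2), contrary to Lemma~\ref{lem:edge}(1). So every such $\beta$ is simple, which means $k\in I(v)$.

\smallskip
{\bf Step 4.} \emph{Conclusion.}
By Lemma~\ref{lem:Iv}(1), we may now take $\beta=\alpha_k$. Expand both sides of \eqref{eq:applied} by \eqref{eq:si}, subtract $e^{\alpha_i}$ times \eqref{eq:P}, and divide by $1-e^{\alpha_i}$. The result is
\[
\cO_P^v\cdot v^L\cO_P^{s_kw}=Q^{\minrep{d_v(w)-\chi(v\beta)\beta'^\vee}}\,\cO_P^{vs_kw}.
\]
By \eqref{eq:dsw} and Step 2, the exponent is $\minrep{d_v(s_kw)}$. So \eqref{eq:P} holds for $s_kw$. By induction $s_kw\in W_{I(v)}$, and hence $w\in W_{I(v)}$.\qed

\subsection{Proof of Corollary \ref{cor:nodes}}
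Put $J=I\setminus\{i\}$. The roots $v_i^{-1}\alpha_l$ $(l\in I)$ are the roots $-w_J\alpha_j$ $(j\in I)$. These are simple for $j\in J$ and negative for $j=i$. The remaining root is $v_i^{-1}\alpha_0=\theta_i>0$.

If $i$ is not special, then $\pair{\theta_i}{\piv_i}\ge2$. So $\theta_i$ is not simple, and $I(v_i)=I\setminus\supp\theta_i$. If $i$ is special, then $w_J\theta$ is the lowest of the roots $\alpha$ with $\pair{\alpha}{\piv_i}=1$. So $\theta_i=\alpha_i$ and $I(v_i)=I$. Now apply Theorem~\ref{thm:P}.\qed

\appendix
\section{Examples}\label{sec:exa}

\subsection{Non-special nodes}
We use Bourbaki's numbering. The set $I(v_i)$ is empty for every non-special node that is missing from the table.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
type&$i$&$\theta_i$&$I(v_i)$\\\hline
$B_n$&$2\le i\le n$&$\varepsilon_{i-1}+\varepsilon_i$&$\{1,\dots,i-2\}$\\
$C_n$&$1\le i\le n-1$&$2\varepsilon_i$&$\{1,\dots,i-1\}$\\
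$D_n$&$2\le i\le n-2$&$\varepsilon_{i-1}+\varepsilon_i$&$\{1,\dots,i-2\}$\\
$E_6$&$3$; $5$&highest root of a $D_5$&$\{6\}$; $\{1\}$\\
$E_7$&$2$; $6$&highest root of $E_6$; of $D_6$&$\{7\}$; $\{1\}$\\
$E_8$&$1$&highest root of $E_7$&$\{8\}$\\
$F_4$&$4$&highest root of $C_3$&$\{1\}$
\end{tabular}
\end{center}

\subsection{Type $A_3$}
Let $v=4132$ in one-line notation. The positive roots among the $v^{-1}\alpha_i$ are $\alpha_1$ and $\alpha_2+\alpha_3$. So $I(v)=\{1\}$. Since $\lambda_v=\piv_1+\piv_3$, we have
\[
\cO^{4132}\cdot v^L\cO^{s_1}=Q_1\,\cO^{1432}.
\]
After inverting the Novikov variables, the only Schubert classes divisible by $\cO^{4132}$ are $\cO^{4132}$ and $\cO^{1432}$.

\subsection{Type $C_n$}
As a signed permutation, $v_i=(\bar i,\dots,\bar1,i+1,\dots,n)$. For every $i$ and every $w$ in the symmetric group $S_i=\langle s_1,\dots,s_{i-1}\rangle$, we have
\[
\cO^{v_i}\cdot v_i^L\cO^w=\cO^{v_iw}.
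\]
For $i<n$ the formula fails for all other $w$. For instance, in type $C_2$, \eqref{eq:Chev} gives $\sigma^{v_1}\cdot\sigma^{s_2}=\sigma^{w_\circ}+q_1q_2$.

\end{document}
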